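\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cc}{c_{\mathrm{crit}}}
\newcommand{\hW}{\widehat W}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inelastic collapse of a L\'evy-driven Langevin model with diffusive-reflective boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a particle on the half-line whose velocity is driven by a L\'evy process, and which is either reflected inelastically or re-emitted at random when it meets the wall. For a strictly stable noise, Jabir and Profeta determined when the bounces accumulate in finite time. We show that their critical restitution coefficient governs the whole small-time domain of attraction. The behaviour at the critical coefficient is not universal. Under a regularity condition we decide it by an integral test, and we find that the bounces may then accumulate, unlike in the stable case. We also obtain the optimal moment condition on the re-emission law, and the critical moment exponent of the absorption time.
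\end{abstract}

\section{Introduction}

Let $(L_t,\,t\geq0)$ be a real L\'evy process, with exponent $\psi$ given by $\EE[e^{iaL_t}]=e^{-t\psi(a)}$. We assume that $L$ is attracted in small time to a strictly stable process $L^\circ$ with index $\alpha\in(0,2]$ and positivity parameter $\rho\in(0,1)$. This means that, for every $\lambda>0$,
\begin{equation}\tag{H}
\lim_{a\to+\infty}\frac{\psi(\lambda a)}{|\psi(a)|}=\lambda^\alpha e^{i\phi},\qquad\text{where }\ \phi=-\pi\alpha\Big(\rho-\frac12\Big)\in\Big(-\frac\pi2,\frac\pi2\Big).
\end{equation}
This puts no restriction on the large jumps, and it holds with $\alpha=2$ whenever $L$ has a Gaussian part. Given $c,\theta,v>0$, we denote by $\PP_v$ the law of the solution of
\begin{equation}\label{model}
\left\{\begin{aligned}
&X_t=\int_0^tU_u\,du,\qquad U_t=v+L_t+\sum_{n\geq1}(V_n-U_{\tau_n^-})\ind_{\{\tau_n\leq t\}},\\
&V_n=(1-\beta_n)\theta^nM_n+\beta_n\,c\,|U_{\tau_n^-}|,
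\end{aligned}\right.
\end{equation}
where $\tau_0=0$, $\tau_n=\inf\{t>\tau_{n-1};\,X_t=0\}$ and $t<\tau_\infty:=\lim_n\tau_n$. The process $L$ and the following two sequences are independent:
\begin{enumerate}
\item $(\beta_n,\,n\geq1)$ are i.i.d. Bernoulli variables with $p=\PP(\beta_1=1)$;
\item $(M_n,\,n\geq1)$ are i.i.d. and strictly positive, with no moment assumption.
\end{enumerate}
Thus the $n$-th impact either reverses the velocity and multiplies the speed by $c$, or restarts the particle with speed $\theta^nM_n$. The event $\{\tau_\infty<\infty\}$ is known as inelastic collapse.

The reflective case ($p=1$) was first studied for Brownian motion. The law of the first impact is due to McKean \cite{McK}. The threshold $e^{-\pi/\sqrt3}$ appears in Cornell, Swift and Bray \cite{CSB}, and Jacob \cite{Ja1,Ja2} gave a complete analysis of both regimes, following Bertoin's work \cite{Ber} on $c=0$. In the physics literature, Belan et al. \cite{BCLF} found the same threshold for some spatially inhomogeneous random forces.

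The model \eqref{model} was introduced by Jabir and Profeta \cite{JP} for a strictly stable $L$ and $\EE[M_1^\alpha]<\infty$. Building on Profeta and Simon \cite{PS}, they proved in \cite[Theorem 2.1.1]{JP} that $\tau_\infty<\infty$ a.s. if and only if $\theta<1$ when $p<1$, and if and only if $c<\cc$ when $p=1$, where
\[
\cc=\exp(-\pi\cot(\pi\gamma)),\qquad \gamma=\frac{\alpha(1-\rho)}{1+\alpha}\in\Big(0,\frac12\Big).
\]
They also determined the finite moments of $\tau_\infty$. To our knowledge, this is the most general result available for a noise with jumps.

The proofs in \cite{Ja1,JP} rest on self-similarity, which turns $\ln V_n$ into a random walk when $p=1$. For a general noise, $\ln V_n$ is a Markov chain with an unknown kernel. At $c=\cc$ its drift vanishes asymptotically, so that convergence to the stable model does not settle the question. Our purpose is to treat this situation.
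\begin{itemize}
\item[$a)$] In Section \ref{sec:abs} we prove that $\cc$ is the threshold for every noise satisfying (H), and we give an integral test at $c=\cc$ under an additional regularity condition (Theorem \ref{main}). For symmetric and regular enough noises, the test reads $\int^\infty(a\psi(a))^{-1/(1+\alpha)}da<\infty$. The case of a noise with a Gaussian part is settled for all $c$ (Corollary \ref{cor}). When $p<1$, the right condition on $M_1$ turns out to be a logarithmic moment.
\item[$b)$] In Section \ref{sec:mom} we compute the critical moment exponent of $\tau_\infty$ when $L$ is also attracted to a stable process in large time (Theorem \ref{mom}).
\item[$c)$] Section \ref{sec:exc} contains the estimates on a single excursion. The main one compares the impact speed with that of a stable process fitted to the current scale, with an explicit error. It uses the potentials introduced in \cite{PS} for stable processes, which we show to remain computable for a general exponent once they are discounted in time.
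\end{itemize}

\section{Accumulation of the hitting times $(\tau_n,\,n\geq1)$}

We write $A_t=\int_0^tL_u\,du$, $L_t^*=\sup_{u\leq t}|L_u|$, $\tau=\tau_1$ and $W=|U_{\tau^-}|$. We set $V_0=v$, and $V_n=\infty$ if $\tau_n=\infty$. Since $\tau$ is predictable, $L$ a.s. does not jump at $\tau$. We shall see that $W>0$ a.s. on $\{\tau<\infty\}$, so that \eqref{model} is well defined up to $\tau_\infty$. The letter $C$ denotes constants which may change from line to line. For Karamata's theorem and Potter's bounds we refer to \cite[Section 1.5]{BGT}.

The exponent $\psi$ has no zero on $(0,\infty)$, since it would otherwise be periodic. The function $T(r)=1/|\psi(1/r)|$ is regularly varying at $0$ with index $\alpha$. By (H) and \cite[Theorem 15.17]{Kal}, we have in the Skorokhod topology
\begin{equation}\label{fclt}
\Big(\frac{L_{tT(r)}}{r},\frac{A_{tT(r)}}{rT(r)}\Big)_{t\geq0}\ \xrightarrow[r\to0]{(d)}\ (L^\circ_t,A^\circ_t)_{t\geq0}.
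\end{equation}
Set $\eta=\frac{1-\rho}{1+\alpha\rho}$ and $\nu_*=\alpha\eta=\frac\gamma{1-\gamma}<1\wedge\alpha$. We use two results of \cite[Theorems A and B(i)]{PS}, applied to $-L^\circ$. First, for $x\geq0$,
\begin{equation}\label{pers}
\PP(x+u+A^\circ_u>0\text{ for }0<u\leq t)\asymp t^{-\eta}\qquad(t\to\infty).
\end{equation}
Second, if $L=L^\circ$, then $\EE_1[W^\nu]=\Mm_\gamma(\nu)$, where for $g\in(0,1/2)$
\[
\Mm_g(\nu)=\frac{\sin(\pi g(1+\nu))}{\sin(\pi(1-g)(1+\nu))},\qquad |1+\nu|<\frac1{1-g}.
\]
Every $g\in(0,1/2)$ comes from some stable process. Hence
\[
G(g,\nu):=\frac{1-c^\nu\Mm_g(\nu)}{\nu},\qquad G(g,0)=-\ln c-\pi\cot(\pi g),
\]
is of the form $\EE[\int_0^Ze^{-\nu y}dy]$ for a random variable $Z$. It follows that $\partial_\nu G<0$. As $G(g,\cdot)$ runs from $+\infty$ to $-\infty$, it has a unique zero $\chi(g)$, which is a smooth function of $g$. The number $\chi:=\chi(\gamma)<\nu_*$ has the sign of $\cc-c$.

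To describe the noise at a given scale, we introduce
\[
F(a)=\int_0^a(1+\psi(b))\,db,\qquad \Lambda(s)=\log F(e^s)\quad(s\in\RR),
\]
with the principal logarithm, noting that $\Re F(a)\geq a$. The derivative $\Lambda'$ is continuous and tends to $1$ at $-\infty$. By Karamata's theorem, $\Lambda'(s)\to1+\alpha$ and $\Im\Lambda(s)\to\phi$ as $s\to+\infty$. To any real function $\kappa$ tending to $1+\alpha$ we associate the local parameter
\[
\gamma_s=\frac12-\frac1{\kappa(s)}\Big(\frac12-\frac{\Im\Lambda(s)}{\pi}\Big)\xrightarrow[s\to+\infty]{}\gamma.
\]
We take $\kappa\equiv1+\alpha$, except when we assume the following regularity condition:
\begin{equation}\tag{R}
\int_0^\infty|\Lambda'(s)-\kappa(s)|\,ds<\infty\ \text{ for some real function $\kappa$ of finite total variation.}
\end{equation}
In that case $\kappa$ is the function given by (R), which necessarily tends to $1+\alpha$.

\subsection{Absorption in finite time}\label{sec:abs}

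A general noise may carry the particle away for ever; Brownian motion with a positive drift does so. We therefore call the model \emph{collapsing} if, for every $v>0$,
\[
\PP_v(\tau_\infty<\infty)>0\quad\text{and}\quad\{\tau_\infty<\infty\}=\{\liminf_nV_n<\infty\}\quad\PP_v\text{-a.s.}
\]
We call it \emph{non-collapsing} if $\tau_\infty=\infty$ $\PP_v$-a.s. for every $v>0$.

\begin{thm}\label{main}
Assume (H).
\begin{enumerate}
\item Let $p=1$.
\begin{enumerate}
\item If $c>\cc$, the model is non-collapsing.
\item If $c<\cc$, it is collapsing, and $1-\EE_v[e^{-\tau_\infty}]=v^{\chi+o(1)}$ as $v\to0$.
\item Let $c\leq\cc$ and assume (R). For a large fixed $s_1$, set
\[
w(s)=\exp\Big(-\int_{s_1}^s\chi(\gamma_x)\,dx\Big).
\]
If $\int^\infty w=\infty$, the model is non-collapsing. Otherwise it is collapsing, and
\[
1-\EE_v[e^{-\tau_\infty}]\asymp\int_{\ln(1/v)}^\infty w(s)\,ds\qquad(v\to0).
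\]
\end{enumerate}
\item Let $p<1$. If $\theta<1$ and $\EE[\ln^+M_1]<\infty$, the model is collapsing, and $\tau_\infty<\infty$ a.s. on the event that every $\tau_n$ is finite. Otherwise it is non-collapsing.
\end{enumerate}
\end{thm}

At the critical coefficient, the test takes an explicit form.

\begin{cor}\label{cor}
Let $p=1$ and $c=\cc$.
\begin{enumerate}
\item Assume (H) and (R), and that $\kappa-1-\alpha$ and $\Im\Lambda-\phi$ are square integrable at $+\infty$. Then the model is collapsing if and only if
\[
\int_1^\infty\exp\Big(-\int_1^a\frac{\arg\psi(b)-\phi}{\pi/2-\phi}\,\frac{db}b\Big)\frac{da}{(a|\psi(a)|)^{1/(1+\alpha)}}<\infty.
\]
\item If $L$ has a Gaussian part, the model is non-collapsing. Hence, whatever the drift and the jumps of such a noise, collapse is possible if and only if $c<e^{-\pi/\sqrt3}$.
\item Let $\alpha<2$, $k\in\RR$, and let $L$ be symmetric with no Gaussian part and with L\'evy measure $|y|^{-1-\alpha}(\ln\frac1{|y|})^k\ind_{\{|y|<1/2\}}dy$. Then the model is collapsing if and only if $k>1+\alpha$.
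\end{enumerate}
\end{cor}

\begin{rem}
Let us check the stable case, with $p=1$. Condition (R) holds with $\kappa\equiv1+\alpha$, and $w(s)\asymp e^{-\chi s}$, so there is no collapse at $c=\cc$. For $c<\cc$, scaling turns Point 1.(c) into $1-\EE_1[e^{-q\tau_\infty}]\asymp q^{\chi/\alpha}$ as $q\to0$. Thus $\tau_\infty<\infty$ a.s., and $\EE_1[\tau_\infty^\lambda]<\infty$ if and only if $\alpha\lambda<\chi$, in agreement with \cite{JP}. We do not treat the value $c=\cc$ when (R) fails.
\end{rem}

The proof of Theorem \ref{main} needs an elementary lemma and some estimates on one excursion.

\begin{lem}\label{steer}
\begin{enumerate}
\item[]
\item On $\{\tau_\infty<\infty\}$ we have $V_n\to0$ a.s.
\item For $0<\eps<K$, we have $\inf_{v\leq K}\PP_v(\tau<\infty,\,W\leq\eps)>0$.
\item For $v,K>0$, we have $\PP_v(\sup_{t<\tau}U_t>K,\ \tau<\infty,\ W>K)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
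The velocity has zero integral over $[\tau_n,\tau_{n+1}]$, so $V_n\leq\sup_{\tau_n\leq t<\tau_\infty}|L_t-L_{\tau_n}|$. This tends to $0$ because $L$ has a left limit at $\tau_\infty$.

By \eqref{fclt}, for $r$ small, both events $\{\pm L_{T(r)}\geq r,\ L^*_{T(r)}\leq\eps/8\}$ have positive probability. On successive time steps of length $T(r)$, require the downward event when the velocity exceeds $-\eps/2$, and the upward one otherwise. The velocity then stays in $[-\eps,K+\eps]$. After at most $1+(K+\eps)/r$ steps it stays in $[-3\eps/4,-\eps/4]$. Hence $X$ returns to $0$, with $W\leq\eps$, within a number of steps which is bounded for $v\leq K$.

For Point 3, use the same device with $\eps$ small compared with $v$ and $K$. Bring the velocity near $v+2K$, hold it there until $X$ is large, then bring it near $-2K$ and hold it there.
\end{proof}

Let $\ee$ be an independent standard exponential variable. Set $\hW=W\wedge1$ on $\{\tau<\ee\}$ and $\hW=1$ otherwise. The next result is proved in Section \ref{sec:exc}.

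\begin{prop}\label{key}
Assume (H).
\begin{enumerate}
\item For $0<\nu<\nu_*$ and $v,r\in(0,1]$, we have $\PP_v(\hW\geq r)\leq C(v/r)^\nu$ and $\EE_v[\tau\wedge1]\leq Cv^\nu$.
\item For every $v>0$, $W>0$ a.s. on $\{\tau<\infty\}$. Moreover $\limsup_{v\to0}\EE_v[(\hW/v)^{-1/4}]<\infty$.
\item Let $\nu_1>0$ and $0<\delta\leq1/24$ satisfy $\nu_1+4\delta<\nu_*$. For $s=\ln(1/v)$ large, uniformly in $\nu\in[-1/8,\nu_1]$,
\[
\big|\EE_v[(\hW/v)^\nu]-\Mm_{\gamma_s}(\nu)\big|\leq C|\nu|\,\Ee(s),
\]
where $\displaystyle\Ee(s)=e^{-2\delta s}+\int_\RR e^{-2\delta|x|}\,|\Lambda'(s+x)-\kappa(s)|\,dx$.
\end{enumerate}
\end{prop}

By dominated convergence, $\Ee(s)\to0$ as $s\to\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
1. Assume $p=1$. We use Lyapunov functions, in the spirit of Lamperti's treatment \cite{Lam} of chains with asymptotically zero drift. Take $s_0$ large, with $v_0:=e^{-s_0}<c\wedge1$. Set
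\[
S_n=-\ln(V_n\wedge c)\ \text{ if }\tau_n<\ee,\qquad S_n=-\ln c\ \text{ otherwise},
\]
and $N=\inf\{n;\,S_n\leq s_0\}$. By the strong Markov property and the lack of memory of $\ee$, on $\{n<N,\,S_n=s\}$ the increment $S_{n+1}-S_n$ is distributed as
\[
Z=-\ln(c\hW/v)\quad\text{under }\PP_v,\qquad v=e^{-s}.
\]
We always have $S_n\geq-\ln c$. On $\{N=\infty\}$ we have $\tau_\infty\leq\ee$, so $S_n\to\infty$ by Lemma \ref{steer}. Call a function $f$ on $\RR$ superharmonic if $\EE_v[f(s+Z)]\leq f(s)$ for all $s>s_0$, and subharmonic if the reverse inequality holds. We record two criteria.

\smallskip\noindent
(i) \emph{If some increasing superharmonic $f$ tends to $+\infty$, the model is non-collapsing.} Indeed, $f(S_{n\wedge N})$ is a supermartingale bounded from below, so it has a finite limit, and $N<\infty$ a.s. Suppose that collapse had positive probability. By Lemma \ref{steer} and the Markov property, there would be $v<v_0$ such that $\PP_v(\tau_\infty<\infty,\ V_n<v_0\text{ for all }n)>0$. As $\ee$ is independent and unbounded, this would give $\PP_v(N=\infty)>0$.

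\smallskip\noindent
(ii) \emph{Let $f_-$ be superharmonic and $f_+$ subharmonic, both positive and decreasing to $0$. Then the model is collapsing and, for $s>s_0$,}
\begin{equation}\label{two}
C^{-1}f_+(s)\leq1-\EE_v[e^{-\tau_\infty}]\leq Cf_-(s).
\end{equation}
Indeed, both functions are bounded on $[-\ln c,\infty)$, and optional stopping gives
\begin{equation}\label{stop}
f_+(s)/f_+(-\ln c)\leq\PP_v(N<\infty)\leq f_-(s)/f_-(s_0).
\end{equation}
Next, $1-\EE_v[e^{-\tau_\infty}]=\PP_v(\ee<\tau_\infty)\leq\PP_v(N<\infty)$. Conversely, on $\{N<\infty\}$, either $\ee\leq\tau_N$, or $V_N\geq v_0$ and the next excursion outlasts $\ee$ with conditional probability at least $\PP_{v_0}(\tau>\ee)>0$. This proves \eqref{two}. In particular $\PP_v(\tau_\infty<\infty)\to1$ as $v\to0$. By Lemma \ref{steer}, it follows that $\inf_{v\leq K}\PP_v(\tau_\infty<\infty)>0$ for every $K$. L\'evy's zero-one law along the times $\tau_n$ then shows that $\tau_\infty<\infty$ a.s. on $\{\liminf V_n<\infty\}$. The converse inclusion is Point 1 of Lemma \ref{steer}.

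\medskip\noindent
1.(a) and 1.(b). By Proposition \ref{key}, for $\nu\in[-1/8,\nu_*)$,
\[
\EE_v[e^{-\nu Z}]\xrightarrow[v\to0]{}c^\nu\Mm_\gamma(\nu)=1-\nu G(\gamma,\nu).
\]
Hence, for $s_0$ large, $s\mapsto e^{-\nu s}$ is superharmonic if $\nu$ lies strictly between $0$ and $\chi$, and subharmonic if $0<\chi<\nu<\nu_*$. If $c>\cc$, we apply (i) with a small $\nu<0$. If $c<\cc$, we apply (ii) with exponents arbitrarily close to $\chi$ on each side.

\medskip\noindent
1.(c). Here $0\leq\chi<\nu_*$. Fix $\nu_1\in(\chi,\nu_*)$ and $\delta$ as in Proposition \ref{key}. By (R),
\[
m(dx)=\delta_0(dx)+|\Lambda'(x)-\kappa(x)|\,dx+|d\kappa|(x)
\]
is a finite measure on $[0,\infty)$, where $\delta_0$ is the Dirac mass. For $\eps\in(0,\delta]$ to be chosen, set $R(s)=\int e^{-\eps|s-x|}m(dx)$. This function is integrable and tends to $0$ at infinity. The $m$-measure of the closed interval between $s$ and $s+x$ is at most $e^{\delta|x|}R(s)$, and $R(s)\geq e^{-\delta s}$ for $s\geq0$. Since $|\Im\Lambda'|\leq|\Lambda'-\kappa|$ and $\Lambda'$ is bounded, we deduce for $s$ and $s+x$ large that
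\begin{equation}\label{Rb}
\begin{gathered}
\Ee(s)\leq CR(s),\qquad|\chi(\gamma_{s+x})-\chi(\gamma_s)|\leq Ce^{\delta|x|}R(s),\\
|R(s+x)-R(s)|\leq\eps|x|e^{\delta|x|}R(s),
\end{gathered}
\end{equation}
with $C$ independent of $\eps$. For $K>0$, define on $\RR$
\[
\nu_\pm(s)=\chi(\gamma_{s\vee s_0})\pm KR(s\vee s_0),\qquad w_\pm(s)=\exp\Big(-\int_{s_0}^s\nu_\pm(x)\,dx\Big).
\]
Since $R$ is integrable, $w_\pm\asymp w$ at $+\infty$. Once $K$ and $\eps$ are fixed, we take $s_0$ so large that $\nu_\pm\in[-1/8,\nu_1]$ and $|\nu_\pm-\chi|\leq\delta$ everywhere. For $s>s_0$ and $y\in\RR$, \eqref{Rb} gives
\begin{align*}
\Big|\frac{w_\pm(s+y)}{w_\pm(s)}-e^{-\nu_\pm(s)y}\Big|&\leq e^{-\chi y+\delta|y|}\Big|\int_0^y(\nu_\pm(s+x)-\nu_\pm(s))\,dx\Big|\\
&\leq C(1+K\eps)(1+y^2)\,e^{-\chi y+2\delta|y|}R(s).
\end{align*}
We integrate this from $0$ to $Z$ and take expectations. By Points 1 and 2 of Proposition \ref{key}, $\EE_v[e^{-(\chi+3\delta)Z}+e^{3\delta Z}]$ is bounded. By Point 3, $\EE_v[\int_0^Ze^{-\nu y}dy]=G(\gamma_s,\nu)+O(\Ee(s))$, the case $\nu=0$ following by continuity. Therefore
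\[
\Big|\frac1{w_\pm(s)}\EE_v\Big[\int_s^{s+Z}w_\pm\Big]-G(\gamma_s,\nu_\pm(s))\Big|\leq C_0(1+K\eps)R(s),
\]
where $C_0$ does not depend on $K$, $\eps$ or $s_0$. On the other hand, $\partial_\nu G\leq-c_0<0$ near $(\gamma,\chi)$. Thus $\mp G(\gamma_s,\nu_\pm(s))\geq c_0KR(s)$ if $s_0$ is large. Choosing $K=2C_0/c_0$ and $\eps\leq1/K$, we obtain
\[
\EE_v\Big[\int_s^{s+Z}w_+\Big]\leq0\leq\EE_v\Big[\int_s^{s+Z}w_-\Big],\qquad s>s_0.
\]
If $\int^\infty w=\infty$, we apply (i) to $f(s)=\int_{s_0}^sw_+$. Otherwise we apply (ii) to $f_\pm(s)=\int_s^\infty w_\pm$.

\medskip\noindent
2. Assume $p<1$. If $\theta\geq1$ or $\EE[\ln^+M_1]=\infty$, the Borel--Cantelli lemma shows that a.s. $(1-\beta_n)\theta^nM_n$ does not tend to $0$. By Lemma \ref{steer}, the model is non-collapsing.

Otherwise, let $\mu=\frac13\ln(1/\theta)$. Almost surely, for all large $n$, we have $\theta^nM_n\leq e^{-2\mu n}$, and the interval $[n-n^{1/4},n]$ contains an index $j$ with $\beta_j=0$. We argue conditionally on the two sequences. Consider
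\[
B_n=\{V_n\leq e^{-\mu n}\}\cap\big\{\tau_{n+1}-\tau_n>n^{-2}\ \text{ or }\ |U_{\tau_{n+1}^-}|>e^{\sqrt n}V_n\big\}.
\]
Fix $\nu\in(0,\nu_*)$. By Proposition \ref{key}, the probability of $B_n$ given the past at $\tau_n$ is at most $C(n^2e^{-\nu\mu n}+e^{-\nu\sqrt n})$ for $n$ large. This bound is summable.

Let $k$ be large with $\beta_k=0$. Suppose that $\tau_k<\infty$ and that no $B_n$ with $n\geq k$ occurs. Going back to the last re-emission, we see by induction on $n\geq k$ that $\tau_n<\infty$ and
\[
V_n\leq e^{-2\mu(n-n^{1/4})}\big((1+c)e^{\sqrt n}\big)^{n^{1/4}}\leq e^{-\mu n}.
\]
Hence $\tau_\infty\leq\tau_k+\sum n^{-2}<\infty$. By the Borel--Cantelli lemma, collapse occurs a.s. on the event that every $\tau_n$ is finite. It has positive probability, because $\PP_v(\tau_k<\infty)>0$ by Lemma \ref{steer}, and the above bounds sum to less than $1$ over $n\geq k$ when $k$ is large.
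\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
1. At $c=\cc$ we have $\chi=0$, and
\[
\partial_gG(\gamma,0)=\frac{\pi^2}{\sin^2(\pi\gamma)},\qquad\partial_\nu G(\gamma,0)=-\frac{\pi^2(1-2\gamma)}{2\sin^2(\pi\gamma)}.
\]
So $\chi'(\gamma)=1/(\frac12-\gamma)$. Up to quadratic terms, which are integrable by assumption, $\chi(\gamma_s)$ is therefore equal to
\[
\frac{\kappa(s)-1-\alpha}{1+\alpha}+\frac{\Im\Lambda(s)-\phi}{\pi/2-\phi}.
\]
By (R), $\int_0^s\kappa=\ln|F(e^s)|+O(1)$, and $\arg(1+\psi(e^s))-\Im\Lambda(s)=\arg\Lambda'(s)$ is integrable at infinity. So is $\arg(1+\psi(e^s))-\arg\psi(e^s)$. Since $|F(a)|\asymp a|\psi(a)|$, the substitution $a=e^s$ in $\int^\infty w$ gives the result.

\smallskip\noindent
2. Let $\sigma^2>0$ be the Gaussian coefficient and $\Pi$ the L\'evy measure. Put $\ell(a)=\frac12(\sigma^2+\int_{|y|\leq1/a}y^2\Pi(dy))$. For $a\geq1$, the L\'evy--Khintchine formula gives $1+\psi(a)=a^2(\ell(a)+r(a))$, with
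\[
a^2|r(a)|\leq Ca+C\int_{|y|\leq1}\min(|ay|^3,|ay|)\,\Pi(dy).
\]
Hence $r\to0$ and $\int^\infty|r(a)|\,da/a<\infty$. As $\ell$ is monotone and bounded, Fubini's theorem shows that $F(a)=\frac{a^3}3(\ell(a)+\tilde r(a))$, where $\tilde r$ has the same two properties. Thus $\Lambda'-3$ and $\Im\Lambda$ are integrable at $+\infty$. So (R) holds with $\kappa\equiv3$, and $w$ has a positive limit.

\smallskip\noindent
3. Substituting $y=x/a$ in the L\'evy--Khintchine integral and expanding $(1-s^{-1}\ln x)^k$, we get $\psi(e^s)=Ce^{\alpha s}s^k(1+C'/s+O(s^{-2}))$. Integrating, we obtain $\Lambda'(s)=1+\alpha+k/s+O(s^{-2})$. Point 1 applies, and the test becomes $\int^\infty s^{-k/(1+\alpha)}ds<\infty$.
\end{proof}

\subsection{Moments of $\tau_\infty$}\label{sec:mom}

The moments of $\tau_\infty$ depend on the noise at large scales. We say that $(\bar{\mathrm H})$ holds if the limit in (H) exists as $a\to0^+$, with possibly different parameters $\bar\alpha\in(0,2]$ and $\bar\rho\in(0,1)$. The associated quantities carry a bar. In that case $T$ is regularly varying at infinity with index $\bar\alpha$, and the analogue of \eqref{fclt} holds as $r\to\infty$.

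\begin{thm}\label{mom}
Assume (H) and $(\bar{\mathrm H})$. Suppose either that $p=1$ and $c<\cc\wedge\bar c_{\mathrm{crit}}$, or that $p<1$, $\theta<1$ and $\EE[M_1^{\bar\nu_*}]<\infty$. Set
\[
\lambda_*=\frac1{\bar\alpha}\sup\{\nu\in(0,\bar\nu_*);\ p\,c^\nu\Mm_{\bar\gamma}(\nu)<1\}>0.
\]
Then, for every $v>0$, we have $\tau_\infty<\infty$ $\PP_v$-a.s. Moreover $\EE_v[\tau_\infty^\lambda]$ is finite for $0<\lambda<\lambda_*$ and infinite for $\lambda>\lambda_*$.
\end{thm}

We make no claim about the moment of order $\lambda_*$, which is infinite in the stable case \cite{JP}.

\begin{proof}
We use the large-scale part of Lemma \ref{tail} below. Together with the fact that $\tau$ and $v+L_\tau^*$ increase with $v$, it gives
\begin{equation}\label{m1}
\EE_v[\tau^\lambda+W^\nu]\leq C(1+v^\nu),\qquad v>0,\quad0<\bar\alpha\lambda<\nu<\bar\nu_*.
\end{equation}
The limiting stable excursion ends with a non-zero velocity, at a continuity time of the noise. So, as $v\to\infty$, $(\tau/T(v),W/v)$ converges in law to its stable counterpart. By \eqref{m1},
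\begin{equation}\label{m2}
\EE_v[W^\nu]\sim\Mm_{\bar\gamma}(\nu)v^\nu\quad(0<\nu<\bar\nu_*),\qquad\liminf_{v\to\infty}\PP_v(\tau>T(v))>0.
\end{equation}

\noindent
1. Let $\lambda<\lambda_*$ and $\bar\alpha\lambda<\nu<\bar\alpha\lambda_*$. By convexity, $pc^\nu\Mm_{\bar\gamma}(\nu)<1$. Combine H\"older's inequality, \eqref{m1} with slightly larger exponents, and Point 1 of Proposition \ref{key}. This gives $\eps_0\in(0,\nu\wedge\nu_*)$ such that
\begin{equation}\label{m3}
\EE_v[\tau^\lambda]+\EE_v[(1+W^\nu)\ind_{\{\hW=1\}}]\leq Cv^{\eps_0},\qquad v\leq1.
\end{equation}
Take $\eps\in(0,\eps_0)$ so small that $pc^\eps\Mm_\gamma(\eps)<1$, and set $h(v)=\max(v^\eps,v^\nu)$. Then $\EE_v[\tau^\lambda]\leq Ch(v)$. Since $\lambda<1$, it suffices to prove that $\sum_n\EE[h(V_n)]<\infty$.

The ratio $\EE_v[h(cW)]/h(v)$ tends to $c^\nu\Mm_{\bar\gamma}(\nu)$ as $v\to\infty$, by \eqref{m2}. It tends to $c^\eps\Mm_\gamma(\eps)$ as $v\to0$, by \eqref{m3} and Proposition \ref{key}. Hence there are $\varrho<1$ and a compact interval $J\subset(0,\infty)$ such that
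\[
\EE[h(V_{n+1})]\leq\varrho\,\EE[h(V_n)]+C\,\PP(V_n\in J)+C(1-p)\theta^{\eps n}.
\]
It remains to see that $\sum_n\PP(V_n\in J)<\infty$. If $p=1$, use Lemma \ref{steer} and \eqref{stop} with $v_0<\min J$: from any point of $J$, the probability of never returning to $J$ is bounded from below. If $p<1$, then \eqref{m1}, \eqref{m3} and Proposition \ref{key} give $\sup_{v>0}\EE_v[(W/v)^{\eps_0}]<\infty$. By Jensen's inequality, $p\sup_v\EE_v[(cW/v)^{\eps'}]<1$ for $\eps'$ small. Therefore $\EE[V_n^{\eps'}]$ decays geometrically, which is enough.

\smallskip\noindent
2. Let $\lambda>\lambda_*$ and $p>0$. Then $\bar\alpha\lambda_*<\bar\nu_*$, and we choose $\nu$ with $\bar\alpha\lambda_*<\nu<\bar\alpha\lambda\wedge\bar\nu_*$. By \eqref{m2}, there are $\varrho>1$ and $v_1$ such that, for $v\geq v_1$,
\[
pc^\nu\EE_v[W^\nu]\geq\varrho v^\nu\quad\text{and}\quad\EE_v[\tau^\lambda]\geq v^\nu.
\]
The function $g(v)=(v^\nu-v_1^\nu)^+$ then satisfies $p\,\EE_v[g(cW)]\geq\varrho g(v)$ for all $v$. Thus
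\[
\EE_v[\tau_\infty^\lambda]\geq\EE_v[(\tau_{n+1}-\tau_n)^\lambda]\geq\EE_v[g(V_n)]\geq\varrho^{n-1}\EE_v[g(V_1)].
\]
The last expectation is positive by Lemma \ref{steer}, and we let $n\to\infty$.

\smallskip\noindent
3. Let $\lambda>\lambda_*$ and $p=0$, and choose $\bar\nu_*<\nu<\bar\alpha\lambda$. The events $\{\tau>t\}$ and $\{v+L_t>r\}$ are increasing in the increments of the noise, hence positively correlated; this use of the FKG inequality follows \cite{AD}. By \eqref{pers}, for the limiting stable process started with speed $1$, the intersection of these events with $t=K^{\bar\alpha}$ and $r=K$ has probability at least $C^{-1}K^{-\bar\nu_*}$. Fix $K$ so large that this exceeds $K^{-\nu}$. By weak convergence, there is $v_1$ such that
\[
\PP_r\big(\tau>K^{\bar\alpha}T(r),\ U_{K^{\bar\alpha}T(r)}>Kr\big)\geq K^{-\nu},\qquad r\geq v_1.
\]
Increasing the initial position or velocity can only favour this event. We first raise the velocity above $v_1$ by Lemma \ref{steer}, and then iterate. This gives $\PP_v(\tau>T(K^nv_1))\geq C^{-1}K^{-n\nu}$ for all $n$. Hence already $\EE_v[\tau^\lambda]=\infty$.
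\end{proof}

\section{Estimates on one excursion}\label{sec:exc}

We now prove Proposition \ref{key}. No result of Sections \ref{sec:abs} and \ref{sec:mom} is used here.

\subsection{The duration and the upper tail}

\begin{lem}\label{tail}
Let $r_n=2^nv$ and $T_n=T(r_n)$. For $0<\nu<\nu_*$, there are $r_*\in(0,1]$ and $C$ such that, whenever $r_n\leq r_*$,
\[
\PP_v(\tau>T_n\ \text{ or }\ v+L^*_\tau>r_n)\leq C2^{-n\nu}.
\]
Under $(\bar{\mathrm H})$, for $0<\nu<\bar\nu_*$, the same bound holds for all $n\geq0$ and all large $v$.
\end{lem}
\begin{proof}
We use the standard maximal inequality $\PP(L^*_t>y)\leq Ct\sup_{|a|\leq1/y}|\psi(a)|$, see \cite[Corollary 5.2]{BSW}. Since $\nu_*<\alpha$, it implies with Potter's bounds that
\[
\EE[(L^*_{T(r)}\wedge1)^{\nu_*}]\leq Cr^{\nu_*},\qquad r\leq1.
\]
Take $r_*$ so small that the $T_n$ under consideration increase. Put $T_{-1}=0$, $\pi_n=\PP_v(\tau>T_n)$ and
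\[
Q_n=v+\sum_{j=0}^n\ind_{\{\tau>T_{j-1}\}}\sup_{T_{j-1}\leq t\leq T_j}|L_t-L_{T_{j-1}}|\ \geq\ v+L^*_{\tau\wedge T_n}.
\]
By subadditivity and the independence of increments,
\begin{equation}\label{Q}
\EE_v[(Q_n\wedge1)^{\nu_*}]\leq C\sum_{j=0}^nr_j^{\nu_*}\pi_{j-1}.
\end{equation}

Fix a large integer $m$, and let $0\leq k\leq m$. On $\{\tau>T_n,\ Q_n\leq2^kr_n\}$, the position at time $T_n$ is at most $2^kr_nT_n$, and the velocity is at most $2^kr_n$. The conditional probability of $\{\tau>T_{n+m}\}$ is then at most
\[
\PP\big(2^kr_n(T_n+t)+A_t\geq0\text{ for }t\leq T_{n+m}-T_n\big).
\]
By \eqref{fclt}, the upper limit of this quantity as $r_n\to0$ is at most
\begin{multline*}
\PP\big(2^{k+1}(1+t)+A_t^\circ>0\text{ for }t\leq2^{m\alpha-1}\big)\\
\leq\PP\big(1+t+A_t^\circ>0\text{ for }t\leq2^{(m-k-1)\alpha-1}\big)\leq C2^{-(m-k)\nu_*},
\end{multline*}
where we used scaling and \eqref{pers}. We now decrease $r_*$, depending on $m$. For $r_{n+m}\leq r_*$, the conditional probability of $\{\tau>T_{n+m}\}$ at time $T_n$ is then bounded by $C\min(1,(r_n+Q_n)/r_{n+m})^{\nu_*}\ind_{\{\tau>T_n\}}$, with $C$ independent of $m$. Together with \eqref{Q} and $\pi_n\leq\pi_{n-1}$, this yields
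\[
\pi_{n+m}\leq C_12^{-m\nu_*}\sum_{j=0}^n2^{-(n-j)\nu_*}\pi_{j-1},
\]
with $C_1$ independent of $m$.

The bound $\pi_n\leq2^{(m-n)\nu}$ is trivial for $n\leq m$. If it holds up to $n-1$, the last inequality gives $\pi_{n+m}\leq C_22^{-m(\nu_*-\nu)}2^{-n\nu}$, with $C_2$ independent of $m$. Choosing $m$ such that $C_22^{-m(\nu_*-\nu)}\leq1$ closes the induction. Finally, \eqref{Q} and Markov's inequality give $\PP_v(Q_n>r_n)\leq C2^{-n\nu}$.

Under $(\bar{\mathrm H})$, the maximal inequality gives $\EE[(L^*_{T(r)})^{\bar\nu_*}]\leq Cr^{\bar\nu_*}$ for $r\geq1$. The same proof then applies without the truncation at $1$, the condition $r_{n+m}\leq r_*$ being replaced by $v$ large.
\end{proof}

\begin{proof}[Proof of Point 1 of Proposition \ref{key}]
We may assume that $v\leq r_*$. Let $n$ be the last index with $r_n\leq r_*$. Since $T_j\leq Cr_j^{\nu_*}$,
\[
\PP_v(\ee\leq\tau)\leq\EE_v[\tau\wedge1]\leq\sum_{j=0}^nT_j\pi_{j-1}+\pi_n\leq Cv^\nu.
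\]
The bound on $\hW$ then follows from Lemma \ref{tail}, because $W\leq v+L_\tau^*$.
\end{proof}

\subsection{A family of harmonic functions}

For $z\in(0,1)$ and $u\in\RR$, we define
\[
\Phi_z(u)=\frac{\pi}{\Gamma(z)^2}\int_0^\infty e^{-t}\,\EE\big[|ut+A_t|^{z-1}\ind_{\{ut+A_t<0\}}\big]dt\ \in[0,\infty].
\]
For a stable noise and without the factor $e^{-t}$, this is the potential computed in \cite{PS}. The integrand vanishes before the first return to $0$, so the strong Markov property gives
\begin{equation}\label{harm}
\Phi_z(v)=\EE_v[\Phi_z(-W)\ind_{\{\tau<\ee\}}],\qquad v>0.
\end{equation}

\begin{lem}\label{pot}
Let $q(\xi)=(e^{i\xi}-1)/(i\xi)$. For $z\in(0,1)$ and $u\neq0$,
\begin{equation}\label{Phi}
\Phi_z(u)=z\,\Re\Big[e^{i\pi z/2}\int_0^\infty q(au)\,F(a)^{-z}\Lambda'(\ln a)\,da\Big].
\end{equation}
In particular, $\sup_{|u|\geq1}\Phi_z(u)$ is finite, locally uniformly in $z$. Moreover, $\Phi_z(0)=\infty$ for $z<1/(1+\alpha)$.
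\end{lem}
\begin{proof}
By (H), the variable $Y=ut+A_t$ has an integrable characteristic function. Fourier inversion gives, for $\eps>0$,
\[
\EE[|Y|^{z-1}e^{\eps Y}\ind_{\{Y<0\}}]=\frac{\Gamma(z)}\pi\Re\int_0^\infty(\eps-i\omega)^{-z}\,\EE[e^{i\omega Y}]\,d\omega,
\]
and we may let $\eps\to0$. The key observation is that
\[
e^{-t}\EE[e^{i\omega Y}]=\exp\big(i\omega tu-F(\omega t)/\omega\big).
\]
Suppose first that $z>1/(1+\alpha)$, so that $\int_0^\infty(\Re F)^{-z}<\infty$. We substitute $a=\omega t$, and use Fubini's theorem with $\int_0^\infty\omega^{-z-1}e^{-F/\omega}d\omega=\Gamma(z)F^{-z}$. We obtain
\[
\Phi_z(u)=\Re\Big[e^{i\pi z/2}\int_0^\infty e^{iau}F(a)^{-z}da\Big],
\]
and \eqref{Phi} follows by integrating by parts.

We have $|q(\xi)|\leq\min(1,2/|\xi|)$ and $|F(a)|\geq a$, and $\Lambda'$ is bounded. Hence the integral in \eqref{Phi} converges absolutely for $0<\Re z<1$, uniformly in $|u|\geq1$. Writing the real part as a half-sum, we see that the right-hand side of \eqref{Phi} extends holomorphically to this strip. Now $\Gamma(z)^2\Phi_z(u)$ is the Mellin transform of a positive measure. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wid}, a finite abscissa of convergence of such a transform is a singular point. So \eqref{Phi} holds for all $z\in(0,1)$.

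Finally, by \eqref{fclt}, $\PP(-t^{1+1/\alpha-\eps}<A_t<0)\to\PP(A_1^\circ<0)>0$ as $t\to0$, for every $\eps>0$. Thus $\Phi_z(0)=\infty$ as soon as $(1-z)(1+1/\alpha)>1$.
\end{proof}

\subsection{Comparison with the stable case}

We rescale \eqref{Phi} around the frequency $1/v=e^s$. For $\nu\in[-1/2,\nu_1]$, set
\[
z=\frac{1+\nu}{\kappa(s)},\qquad H=e^s|F(e^s)|^{-z},\qquad\zeta=\pi(1+\nu)\Big(\frac12-\gamma_s\Big),
\]
and $D(x)=\Lambda'(s+x)-\kappa(s)$. For $s$ large, $z$ stays in a compact subset of $(0,1)$, because $\nu_1<\alpha$. The substitution $a=e^{s+x}$ gives, for $y\neq0$,
\begin{equation}\label{resc}
\frac{\Phi_z(vy)}H=\Re\Big[e^{i\zeta}\int_\RR q(ye^x)\,e^{-\nu x}\,(1+\nu+B(x))\,dx\Big],
\end{equation}
where $B(x)=z(\kappa(s)+D(x))\exp(-z\int_0^xD)-z\kappa(s)$.

For $s$ large we have $|D|\leq\delta$ on $[0,\infty)$. Since $\Lambda'\to1$ at $-\infty$, we also have $\Re D\leq\delta$ outside an interval of bounded length, on which $D$ is bounded. Hence $\Re(-z\int_0^xD)\leq\delta|x|+C$ on $\RR$. Using $|e^\xi-1|\leq|\xi|\max(1,e^{\Re\xi})$, we obtain
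\begin{equation}\label{B}
|B(x)|\leq Ce^{\delta|x|}\Big(|D(x)|+\Big|\int_0^xD\Big|\Big).
\end{equation}
The leading term of \eqref{resc} is explicit. For $-1<\nu<0$, an integration by parts gives
\begin{equation}\label{lead}
(1+\nu)\int_\RR q(ye^x)e^{-\nu x}dx=\int_0^\infty e^{iay}a^{-1-\nu}da=\Gamma(-\nu)(-iy)^\nu.
\end{equation}
By analytic continuation, the difference of two such identities, for two values of $y$, remains valid for $0<|\nu|<1$.

\begin{proof}[Proof of Point 2 of Proposition \ref{key}]
For $z<1/(1+\alpha)$ we have $\Phi_z(v)<\infty=\Phi_z(0)$. So \eqref{harm} shows that $W>0$ a.s. on $\{\tau<\infty\}$.

Now take $\kappa\equiv1+\alpha$ and $\nu=-1/2$, so that $z$ is fixed. As $s\to\infty$, $B$ tends to $0$ pointwise, and $|q(\pm e^x)|e^{x/2}\leq2e^{-|x|/2}$. By \eqref{resc}, \eqref{B}, \eqref{lead} and dominated convergence,
\[
\frac{\Phi_z(\pm v)}{H}\xrightarrow[v\to0]{}\sqrt\pi\,\cos\Big(\frac\pi2\Big(\frac12-\gamma\Big)\pm\frac\pi4\Big)>0.
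\]
As a function of $v$, $H$ is regularly varying at $0$ with index $-1/2$. By Potter's bounds, $\Phi_z(-u)\geq C^{-1}(v/u)^{1/4}\Phi_z(v)$ for $0<u\leq v$ and $v$ small. Since $\Phi_z\geq0$, \eqref{harm} yields $\EE_v[(v/W)^{1/4}\ind_{\{W\leq v,\,\tau<\ee\}}]\leq C$. On the complementary event, $\hW\geq v$.
\end{proof}

\begin{proof}[Proof of Point 3 of Proposition \ref{key}]
Let $\nu\in[-1/8,\nu_1]$, with $\nu\neq0$, and let $y>0$. We subtract \eqref{resc} at the point $1$ from \eqref{resc} at the point $-y$. Since
\[
\cos\Big(\zeta+\frac{\pi\nu}2\Big)=\sin(\pi(1-\gamma_s)(1+\nu)),\qquad\cos\Big(\zeta-\frac{\pi\nu}2\Big)=\sin(\pi\gamma_s(1+\nu)),
\]
formula \eqref{lead} gives
\begin{equation}\label{diff}
\frac{\Phi_z(-vy)-\Phi_z(v)}H=\Gamma(-\nu)\sin(\pi(1-\gamma_s)(1+\nu))\,\big(y^\nu-\Mm_{\gamma_s}(\nu)\big)+E(y),
\end{equation}
where $|E(y)|\leq\int_\RR|q(-ye^x)-q(e^x)|\,e^{-\nu x}|B(x)|\,dx$. Now
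\[
|q(-ye^x)-q(e^x)|\leq C\min\big(1,\ (1+y)e^x,\ (1+1/y)e^{-x}\big).
\]
We bound this minimum by $((1+y)e^x)^{\nu_1+3\delta}$ for $x\leq0$, and by $((1+1/y)e^{-x})^{1/4}$ for $x\geq0$. This gives
\[
|q(-ye^x)-q(e^x)|\,e^{-\nu x}\leq C(y^{\nu_1+3\delta}+y^{-1/4})\,e^{-3\delta|x|}.
\]
By \eqref{B} and Fubini's theorem, $|E(y)|\leq C(y^{\nu_1+3\delta}+y^{-1/4})\,\Ee(s)$. Points 1 and 2 then yield $\EE_v[|E(\hW/v)|]\leq C\Ee(s)$.

We now take $y=\hW/v$ in \eqref{diff} and integrate. By \eqref{harm}, Lemma \ref{pot} and Point 1,
\[
\big|\EE_v[\Phi_z(-\hW)]-\Phi_z(v)\big|\leq C\,\PP_v(\hW=1)\leq Ce^{-(\nu_1+3\delta)s}.
\]
Moreover $1/H\leq e^{(\nu_1+\delta)s}$ for $s$ large, because $\ln|F(e^s)|\sim(1+\alpha)s$. So the expectation of the left-hand side of \eqref{diff} is $O(e^{-2\delta s})$.

Finally, $|\Gamma(-\nu)|\geq C^{-1}/|\nu|$. The sine in \eqref{diff} is bounded away from $0$ for $s$ large, since $(1-\gamma)(1+\nu_1)<1$. Dividing by these two factors concludes the proof.
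\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} F. Aurzada and S. Dereich. Universality of the asymptotics of the one-sided exit problem for integrated processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013), 236--251.
\bibitem{BCLF} S. Belan, A. Chernykh, V. Lebedev and G. Falkovich. Inelastic collapse and near-wall localization of randomly accelerated particles. arXiv:1603.02197.
\bibitem{Ber} J. Bertoin. Reflecting a Langevin process at an absorbing boundary. \emph{Ann. Probab.} 35 (2007), 2021--2037.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BSW} B. B\"ottcher, R. Schilling and J. Wang. \emph{L\'evy Matters III}. Lecture Notes in Math. 2099, Springer, 2013.
\bibitem{CSB} S. J. Cornell, M. R. Swift and A. J. Bray. Inelastic collapse of a randomly forced particle. \emph{Phys. Rev. Lett.} 81 (1998), 1142--1145.
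\bibitem{JP} J.-F. Jabir and C. Profeta. A stable Langevin model with diffusive-reflective boundary conditions. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1706.08681.
\bibitem{Ja1} E. Jacob. Langevin process reflected on a partially elastic boundary I. \emph{Stochastic Process. Appl.} 122 (2012), 191--216.
\bibitem{Ja2} E. Jacob. Langevin process reflected on a partially elastic boundary II. Lecture Notes in Math. 2078, Springer, 2013, 245--275.
\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd edition. Springer, 2002.
\bibitem{Lam} J. Lamperti. Criteria for the recurrence or transience of stochastic process I. \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.
\bibitem{McK} H. P. McKean. A winding problem for a resonator driven by a white noise. \emph{J. Math. Kyoto Univ.} 2 (1963), 227--235.
\bibitem{PS} C. Profeta and T. Simon. Persistence of integrated stable processes. \emph{Probab. Theory Related Fields} 162 (2015), 463--485.
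\bibitem{Wid} D. V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.
\end{thebibliography}
\end{document}
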